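\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tcC}{\widetilde{\mathcal{C}}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Ap}{\mathsf{A}^{\delta}_p}
\newcommand{\Rgb}{\mathsf{R}_{g,b}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\codim}{\operatorname{codim}}

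\begin{document}

\title{Totally geodesic subvarieties of the Prym loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By analogy with the Coleman--Oort conjecture, it was expected that no totally geodesic subvariety is generically contained in a Prym locus once the dimension $p$ of the Prym varieties is large. We disprove this. For every $p\geq5$, the Prym loci of double covers with $0$, $2$, $4$ or $6$ branch points generically contain totally geodesic threefolds. With $4$ or $6$ branch points these can be taken to be Shimura subvarieties. We also prove that a totally geodesic submanifold of any Prym locus has rank bounded by an absolute constant and dimension $O(\log p)$. The dimension bounds known before are linear in $p$. Our bounds follow from a structure theorem for families of double covers whose Prym Hodge bundle has a flat subbundle of small corank.
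\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\tC\to C$ be a connected double cover of a smooth complex projective curve of genus $g$, branched at $2b$ points, where $b\geq0$. Its Prym variety is a polarized abelian variety of dimension
$$p\,=\,g-1+b.$$
This defines the Prym map
\begin{equation}\label{prym}
\mathsf{P}\,:\,\Rgb\,\longrightarrow\,\Ap
\end{equation}
from the moduli space of such covers to the moduli space of abelian varieties of dimension $p$ with a polarization of the appropriate type $\delta$. The target carries the Siegel metric, and its special (or Shimura) subvarieties are totally geodesic. Following \cite{CFGP}, a subvariety of $\Ap$ is \emph{generically contained} in the Prym locus if it lies in the closure of $\mathsf{P}(\Rgb)$, meets $\mathsf{P}(\Rgb)$, and meets the locus of irreducible polarized abelian varieties.

The Coleman--Oort conjecture asserts that in large genus no special subvariety of positive dimension is generically contained in the Torelli locus. A proof for $g\geq1000$ is given in the recent preprint \cite{CO}. Colombo, Frediani, Ghigi and Penegini raised the corresponding question for the Prym loci with $b=0,1$ \cite{CFGP}. Computer searches among Galois covers have produced finitely many examples \cite{CFGP}, \cite{FG}, \cite{FGM}. Frediani and Grosselli formulated the expectation that for large $p$ no totally geodesic subvariety is generically contained in the Prym loci, ramified or not (see the introductions of \cite{FG} and \cite{CF2}). Our first main result shows that this fails, already for \'etale covers (see Theorem \ref{exist}):

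\begin{theorem}\label{th1}
Let $p\geq5$ and $0\leq b\leq3$. There is a totally geodesic subvariety $Z\subset\Ap$ of dimension three which is generically contained in the Prym locus. Its general point is irreducible and is the Prym variety of a smooth cover. If $b=2$ or $b=3$, then $Z$ can be chosen to be a special subvariety.
\end{theorem}

The construction is elementary. It uses the classical splitting, up to isogeny, of the Prym variety of a cover with an action of the Klein group \cite{Mu}, \cite{De}, \cite{Do}. One factor is kept fixed while the other moves. Freezing a factor was used in \cite{FGS} to obtain totally geodesic subvarieties of the Torelli locus in low genus.

It remains to ask how large a totally geodesic submanifold of a Prym locus can be. Using the second fundamental form of \eqref{prym}, Colombo and Frediani bounded its dimension by roughly $2g+b$ \cite{CF2}, improving on \cite{CF1}. They assume that the Prym map is an immersion along the submanifold and that some base curve has no involutions. Our second main result needs neither hypothesis (see Theorem \ref{bound}):

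\begin{theorem}\label{th2}
Let $g$ and $b$ be arbitrary, with $p\geq1$. Consider a germ of a totally geodesic complex submanifold of $\Ap$ contained in $\mathsf{P}(\Rgb)$, and let $\cD$ be the Hermitian symmetric domain that it determines. Then
$$\rk\cD\,<\,2400\qquad\text{and}\qquad\dim\cD\,\leq\,2\cdot10^7\,\log_2(2p).$$
If no irreducible factor of $\cD$ is a ball or a domain of type {\rm IV}, then $\dim\cD\leq2\cdot10^7$.
\end{theorem}

The constants are not optimized, so this improves on \cite{CF2} only for large $p$.

The proof goes as follows. A symmetric domain of large rank or dimension inside the Siegel space has a tangent vector of small rank $r$. Along the complex line in that direction, a subspace of codimension $r$ of the holomorphic forms stays constant. We show that this can happen only for covers of the kind used in Theorem \ref{th1} (see Theorem \ref{structure}):

\begin{theorem}\label{th3}
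Let $\tC_t\to C_t$ be a family of double covers over a disc. Suppose that the flat part of its Prym Hodge bundle has corank $r\geq1$, and that $p\geq2000\,r$. Then the curves $\tC_t$ are double covers of a fixed curve $X$, compatibly with the covering involution. The anti-invariant forms pulled back from $X$ are flat, and they span a space of dimension at least $p-385\,r$.
\end{theorem}

The proof of Theorem \ref{th3} starts from the supporting divisors and the Castelnuovo--de Franchis argument of \cite{BGN}, \cite{PT}, \cite{GST}. These tools were applied to geodesics in the Torelli locus in \cite{GPT}. They give bounds in terms of the Clifford index, which lose their force when the supporting divisor moves, and so on curves of low gonality. The new step is Lemma \ref{jets}. It converts flatness to high order into many meromorphic functions with few poles. These functions define a quotient of small genus, to which the deformation descends.

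Two questions are not answered here. We do not know whether \emph{special} subvarieties exist for $b\leq1$ and large $p$, which is the question as literally posed in \cite{CFGP} (see Remark \ref{cm}). Nor do we know whether the logarithm in Theorem \ref{th2} is needed.

Section \ref{s2} collects the known facts that we use. Theorem \ref{th1} is proved in Section \ref{s3}, Theorem \ref{th3} in Section \ref{s4}, and Theorem \ref{th2} in Section \ref{s5}.

\section{Prym varieties and the Siegel space}\label{s2}

\subsection{Double covers}\label{s2.1}

Let $\pi:\tC\to C$ be a double cover as above, with involution $\sigma$ and branch divisor $B$. Write $\pi_*\OO_{\tC}=\OO_C\oplus\eta^{-1}$, so that $\eta^2=\OO_C(B)$ and $\deg\eta=b$. Sections of $\eta^{-1}$ are the anti-invariant functions on $\tC$, and $H^0(C,\eta^{-1})=0$. Set
$$H\,:=\,H^1(\tC,\C)^-,\qquad V\,:=\,H^0(\tC,K_{\tC})^-\,=\,H^0(C,K_C\otimes\eta).$$
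Then $H=V\oplus\overline V$ and $\dim V=p$. Since $g(\tC)-1=2p-b$, a map of degree $e$ from $\tC$ to a curve $X$ satisfies
\begin{equation}\label{rh}
2p-b\,\geq\,e\,(g(X)-1).
\end{equation}

Let $P\subset J\tC$ be the Prym variety. The restriction of the theta divisor to $P$ has Euler characteristic
\begin{equation}\label{chi}
\chi(\Theta_{\tC}|_P)\,=\,2^{g}\ \text{ if }b>0,\qquad\chi(\Theta_{\tC}|_P)\,=\,2^{g-1}\ \text{ if }b=0.
\end{equation}
If $b>0$, the map $\pi^*:JC\to J\tC$ is injective, and it pulls $\Theta_{\tC}$ back to $2\Theta_C$ \cite{Mu}.

The codifferential of \eqref{prym} is the multiplication map $\mathrm{Sym}^2V\to H^0(K_C^2(B))$ (see \cite[Section 2]{CF2}). In particular, if we fix $C$ and move one branch point $q$, the derivative of the period map is a nonzero multiple of the symmetric form
\begin{equation}\label{ev}
(\alpha,\beta)\,\longmapsto\,\alpha(q)\beta(q),\qquad\alpha,\beta\in H^0(C,K_C\otimes\eta).
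\end{equation}

\subsection{Linear series and rank two bundles}

Suppose that a curve of genus $\gamma$ maps birationally onto a nondegenerate curve of degree $n$ in $\PP^s$, with $s\geq2$. Castelnuovo's bound \cite[Chapter III]{ACGH} says that
\begin{equation}\label{cast}
\gamma\,\leq\,\sum_{i\geq1}\max\{0,\,n-1-i(s-1)\}\,\leq\,\frac{n^2}{2(s-1)}.
\end{equation}
By a theorem of Nagata \cite{Na}, a rank two bundle $E$ on a curve of genus $g$ has a line subbundle $L$ with
\begin{equation}\label{nag}
2\deg L\,\geq\,\deg E-g.
\end{equation}

\subsection{Totally geodesic submanifolds}\label{s2.3}

Fix a point $H=V\oplus\overline V$ of the Siegel space $\HH_p$. Taking graphs identifies $\HH_p$ with the set of symmetric maps $\xi:V\to\overline V$ of norm less than one. Let $\cD\subset\HH_p$ be a connected, complete, totally geodesic complex submanifold through the origin, with tangent space $T$. We need three facts, for which we refer to \cite{Sa1} and \cite[Chapters II and IV]{Sa2}.
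\begin{enumerate}
\item[(a)] The embedding is linear: $\cD=T\cap\HH_p$.
\item[(b)] If $\cD$ has rank $\rho$, strongly orthogonal root vectors give nonzero elements $\xi_1,\ldots,\xi_\rho\in T$ with $\xi_i\overline{\xi_j}=0$ for $i\neq j$. Thus the subspaces $(\ker\xi_i)^\perp\subset V$ are mutually orthogonal.
\item[(c)] (Satake's classification.) Let $\cD$ be irreducible, with Lie algebra $\mathfrak g$. For every nontrivial irreducible $\mathfrak g_\C$-submodule $W\subset H$, the pair $(\mathfrak g,W)$ is isomorphic to one of the following:
\begin{itemize}
\item $\mathfrak{su}(a,c)$, $\mathfrak{sp}(2n,\mathbb R)$ or $\mathfrak{so}^*(2n)$, with the standard representation or its dual;
\item $\mathfrak{su}(n,1)$, with $W=\bigwedge^k\C^{n+1}$ and $1\leq k\leq n$;
\item $\mathfrak{so}(n,2)$, with a spin or half-spin representation.
\end{itemize}
\end{enumerate}

\section{Totally geodesic threefolds}\label{s3}

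\begin{lemma}\label{ell}
Fix an elliptic curve $E$. Let $Q$ be the Prym variety of a double cover of $E$ branched at $2n$ points.
\begin{enumerate}
\item If $n=2$, the periods of $Q$ fill an open subset of $\HH_2$ as the branch points vary.
\item If $n\geq3$ and the branch points are very general, then $Q$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $V=H^0(E,\eta)$, with $\deg\eta=n$.

Let $n=2$. A general divisor in $|\eta^2|$ contains three points with distinct images under the pencil $|\eta|$. The corresponding forms \eqref{ev} span $\mathrm{Sym}^2V^*$. This proves (1).

Suppose that (2) fails. Then over an open set of branch divisors the variation of Hodge structure splits, with $V=V'\oplus V''$ and both summands nonzero. The forms \eqref{ev} vanish on $V'\times V''$, so each of the $2n$ branch points is a base point of $V'$ or of $V''$. A nonzero subspace of $V$ has at most $n$ base points, and fewer than $n$ if its dimension is at least two. As $n\geq3$, this is a contradiction.
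\end{proof}

\begin{theorem}\label{exist}
For $p\geq5$ and $0\leq b\leq3$ there is a three-dimensional totally geodesic subvariety $Z\subset\Ap$ whose general point is irreducible and lies in $\mathsf P(\Rgb)$. For $b=2,3$ there is a special subvariety with these properties.
\end{theorem}

\begin{proof}
Let $Y$ be a curve of genus $\gamma$, where $\gamma=1$ if $b\leq1$ and $\gamma=0$ if $b\geq2$. Take disjoint reduced divisors $B_0,B_1,B_2$ on $Y$ with
$$\deg B_0=b,\qquad\deg(B_0+B_1)=6-2\gamma,\qquad\deg(B_0+B_2)=2(p-1-\gamma).$$
Both $B_1$ and $B_2$ are nonempty. For $i=1,2$, let $X_i\to Y$ be a double cover branched along $B_0+B_i$, with involution $\sigma_i$ and Prym variety $P_i$. Then $\dim P_1=2$ and $\dim P_2=p-2$.

Let $\tC$ be the normalization of $X_1\times_YX_2$. Put $\sigma=(\sigma_1,\sigma_2)$ and $C=\tC/\sigma$. The fixed points of $\sigma$ are the $2b$ points over $B_0$, and
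\begin{equation}\label{split}
H^1(\tC,\Q)^-\,=\,H^1(X_1,\Q)^-\oplus H^1(X_2,\Q)^-.
\end{equation}
So the Prym variety $P$ of $\tC\to C$ has dimension $p$ and is isogenous to $P_1\times P_2$.

We now fix $Y$, $B_0$ and $X_2$. If $\gamma=1$, choose $X_2$ so that $P_2$ is simple, using Lemma \ref{ell}(2). If $\gamma=0$, let $X_2$ be the curve $y^2=x^{2p-2}-1$. It is a quotient of a Fermat curve, so $P_2=JX_2$ has complex multiplication. In both cases $P_2$ is irreducible as a polarized abelian variety.

Let $B_1$ vary. The periods of $P_1$ fill an open subset of $\HH_2$. For $\gamma=1$ this follows from Lemma \ref{ell}(1), because a translation moves one branch point to any given position. For $\gamma=0$ the curve $X_1$ is a general curve of genus two, because $b\leq3$.

The Hodge structures on \eqref{split} which respect the decomposition, and are the given one on the second summand, form a totally geodesic copy of $\HH_2$ in $\HH_p$. The decomposition is rational, so the image $Z$ of this copy in $\Ap$ is an irreducible algebraic threefold. The constructible set $\mathsf P(\Rgb)$ contains an open subset of $Z$, and hence its general point. If $P_2$ has complex multiplication, then $Z$ contains a CM point and is therefore special \cite[Theorem 4.3]{Mo}.

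It remains to prove irreducibility. The double covers $\tC\to X_i$ are ramified, so $P_1$ and $P_2$ embed in $P$ as complementary abelian subvarieties. By \eqref{chi},
$$\chi(\Theta_{\tC}|_{P_1})\,\chi(\Theta_{\tC}|_{P_2})\,=\,2^{p+2\gamma},$$
while $\chi(\Theta_{\tC}|_P)$ equals $2^p$ for $b=0$ and $2^{p+1-b}$ for $b>0$. The ratio is the order of $P_1\cap P_2$. It equals $4,4,2,4$ for $b=0,1,2,3$, so $P_1\cap P_2\neq0$.

Take $P_1$ simple and not isogenous to a factor of $P_2$. Suppose that $P=A\times A'$ as polarized varieties, with both factors nonzero. Then $P_1$ lies in one factor, say $A$, and so $A'\subset P_2$. This gives a polarized decomposition $P_2=(P_2\cap A)\times A'$. Since $P_2$ is irreducible, $A'=P_2$ and $P_1\cap P_2=0$, a contradiction. The reducible locus is Zariski closed, so the general point of $Z$ is irreducible.
\end{proof}

\begin{remark}\label{cm}
CM points are dense in a special subvariety. So for $b=2,3$ and every $p\geq5$, there are infinitely many irreducible Prym varieties of dimension $p$ with complex multiplication. For $b\leq1$, the threefold $Z$ is special exactly when $P_2$ has complex multiplication. We do not know whether a double cover of an elliptic curve can have such a Prym variety when $p$ is large.
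\end{remark}

\section{Families with a large flat part}\label{s4}

Let $\tcC\to\cC\to\Delta$ be a holomorphic family of double covers over a disc with coordinate $t$. We keep the letters $\pi,\sigma,\eta,B$ for the relative objects. Identify the spaces $H^1(\tC_t,\C)^-$ with a single space $H$, and let $V_t\subset H$ be the subspace of holomorphic forms. The \emph{flat part} of the Prym Hodge bundle and its \emph{corank} are
$$U\,:=\,\bigcap_{t\in\Delta}V_t,\qquad r\,:=\,p-\dim U.$$
To \emph{shrink} $\Delta$ means to replace it by a smaller disc, not necessarily concentric. By analytic continuation this does not change $U$.

\subsection{Closed forms}

Let $\cE:=(\pi_*\Omega^1_{\tcC})^-$. This rank two bundle sits in an exact sequence
\begin{equation}\label{ext}
0\longrightarrow\eta^{-1}\stackrel{dt}{\longrightarrow}\cE\longrightarrow K_{\cC/\Delta}\otimes\eta\longrightarrow0.
\end{equation}
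Its restriction $\cE_t$ to $C_t$ has determinant $K_{C_t}$.

The next two lemmas are equivariant forms of results in \cite{PT} and \cite{GST}. We include the short proofs.

\begin{lemma}\label{lift}
Every $u\in U$ is the class on each fibre of a unique anti-invariant holomorphic $1$-form $\widehat u$ on $\tcC$. This form is closed.
\end{lemma}

\begin{proof}
Let $u_t$ be the holomorphic form on $\tC_t$ with class $u$. Consider the multivalued holomorphic function $\frac12\int_{\sigma(x)}^xu_t$ on $\tcC$. Its branches differ by constants, because the periods of $u_t$ do not depend on $t$. Let $\widehat u$ be its differential. Two choices of $\widehat u$ differ by $a\,dt$, where the function $a$ is holomorphic and anti-invariant. Such a function is zero.
\end{proof}

In particular $U$ injects into $H^0(C_t,\cE_t)$ for every $t$.

\begin{lemma}\label{cdf}
Let $U'\subset U$ be a subspace of dimension at least two such that $\widehat u\wedge\widehat u'=0$ for all $u,u'\in U'$. After shrinking $\Delta$, there are a smooth projective curve $X$ with an involution and an equivariant holomorphic map $\varphi:\tcC\to X$ such that $U'\subset\varphi^*H^0(X,K_X)$. The degree $e$ of $\varphi$ on the fibres satisfies
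$$2p-b\,\geq\,e\,(\dim U'-1).$$
If $e=1$, then $r=0$.
\end{lemma}

\begin{proof}
Fix a nonzero $u_0\in U'$. Let $\mathbb K$ be the field of meromorphic functions $f$ on $\tcC$ with $df\wedge\widehat u_0=0$. It is stable under $\sigma$. It contains the ratios $\widehat u/\widehat u_0$ for $u\in U'$, since the forms are closed. So $\mathbb K\neq\C$.

The form $\widehat u_0$ restricts to zero on every component of the divisor of a nonzero $f\in\mathbb K$. Hence no fibre is such a component, and restriction embeds $\mathbb K$ in the function field of a fibre. Therefore $\mathbb K$ is the function field of a curve $X$. The resulting map $\varphi$ is holomorphic after shrinking $\Delta$.

Take a nonconstant $f\in\mathbb K$. For $u\in U'$ we have $\widehat u=f_1\,df$, and closedness gives $f_1\in\mathbb K$. So $\widehat u$ is the pullback of a rational form on $X$. That form is holomorphic, because its pullback to a fibre is. The inequality now follows from \eqref{rh}. If $e=1$, then $V_t=\varphi^*H^0(X,K_X)^-$ does not depend on $t$.
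\end{proof}

\subsection{Covers with many branch points}

\begin{proposition}\label{many}
If $b>2r+2$, then $r=0$, and after shrinking $\Delta$ the curves $\tC_t$ are all isomorphic.
\end{proposition}

\begin{proof}
We have $\dim U=g-1+b-r\geq g+2$. Suppose that $U$ generically generates $\cE_t$ for some $t$. Let $L\subset\cE_t$ be the line subbundle spanned by a nonzero element of $U$. Both $L$ and the quotient $K_{C_t}\otimes L^{-1}$ have nonzero sections. By Clifford's theorem,
$$\dim U\,\leq\,h^0(L)+h^0(K_{C_t}\otimes L^{-1})\,\leq\,g+1,$$
which is false. Hence Lemma \ref{cdf} applies with $U'=U$. If $e\geq2$, it gives $2p-b\geq2(p-r-1)$, that is, $b\leq2r+2$. So $e=1$.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{hyp}
r\geq1\qquad\text{and}\qquad p\geq2000\,r.
\end{equation}
Proposition \ref{many} then gives
\begin{equation}\label{small}
b\,\leq\,4r,\qquad g\,>\,1996\,r.
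\end{equation}

\begin{definition}
An involution $\iota$ of $\tcC$ over $\Delta$ is \emph{good} if:
\begin{itemize}
\item it commutes with $\sigma$;
\item the curves $\tC_t/\iota$ are all isomorphic;
\item the invariant subspace $V_t^\iota$ lies in $U$ and has dimension at least $p-385\,r$.
\end{itemize}
\end{definition}

\subsection{Base curves with an involution}

\begin{lemma}\label{double}
Suppose that, for uncountably many $t$, the curve $C_t$ is a double cover of a curve of genus at most $2r$. Then a good involution exists after shrinking $\Delta$.
\end{lemma}

\begin{proof}
There are countably many mapping classes, and each has an analytic fixed locus in Teichm\"uller space. So there is a family of double covers $C_t\to C'_t$ over $\Delta$, with $g':=g(C'_t)\leq2r$. Shrink $\Delta$ so that the family of degree four covers $\tC_t\to C'_t$ is topologically trivial, and drop the index $t$. The monodromy group of $\tC\to C'$ is cyclic of order four, dihedral of order eight, or the Klein group.

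In the cyclic case, each of the $2g+2-4g'$ ramification points of $C\to C'$ lies in $B$. This contradicts \eqref{small}.

In the dihedral case we use the bigonal construction \cite{Pa}. Write $\C(\tC)=\C(C)(\sqrt f)$, and let $f'$ be the conjugate of $f$ over $C'$. Consider the tower $X\to X'\to C'$ of double covers with
$$\C(X')=\C(C')(\sqrt{ff'}),\qquad\C(X)=\C(X')(\sqrt f+\sqrt{f'}).$$
The cover $X'\to C'$ is branched only over the image of $B$. So $g(X')\leq2g'-1+b\leq8r$.

Let $\widehat C$ be the Galois closure of $\tC\to C'$, with group $G$ and central involution $c$. The algebra $\Q[G]/(1+c)$ is a $2\times2$ matrix algebra over $\Q$. The spaces $H^1(\tC,\Q)^-$ and $H^1(X,\Q)^-$ are the images of two rank one idempotents of this algebra, acting on the part of $H^1(\widehat C,\Q)$ where $c=-1$. These idempotents are conjugate, so the two variations of Hodge structure are isomorphic. Thus the family $X\to X'$ has the same $p$ and the same $r$. Half its number of branch points is $p+1-g(X')>2r+2$. Proposition \ref{many} gives $r=0$, contrary to \eqref{hyp}.

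So the group is a Klein group $\{1,\sigma,\iota,\sigma\iota\}$. The variation $H$ is the direct sum of those of the double covers $X_1=\tC/\sigma\iota\to C'$ and $X_2=\tC/\iota\to C'$. Let $p_i,b_i,r_i$ be their invariants, so that $p=p_1+p_2$ and $r=r_1+r_2$. We may assume that $p_2\geq p/2$. Then $b_2=p_2+1-g'>2r+2$. By Proposition \ref{many}, we have $r_2=0$ and the curve $X_2$ is constant. Hence $r_1=r$, and the same proposition gives $b_1\leq2r+2$. So $p_1=g'-1+b_1\leq4r+1$, and $\iota$ is good.
\end{proof}

\subsection{A vector field with few poles}

From here until Theorem \ref{structure}, we assume that only countably many $C_t$ are double covers of curves of genus at most $2r$. In particular, only countably many are hyperelliptic.

\begin{lemma}\label{support}
After shrinking $\Delta$, there is a line subbundle $\cL\subset\cE$ with the following property. The map $\cL\to K_{\cC/\Delta}\otimes\eta$ is nonzero on every fibre, and its divisor of zeros $D$ has degree $d\leq16r$ on the fibres.
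\end{lemma}

\begin{proof}
Take $t$ outside the countable exceptional set, and write $C=C_t$. Let $L\subset\cE_t$ be a line subbundle of maximal degree, with quotient $N=K_C\otimes L^{-1}$. By \eqref{nag} and \eqref{small},
$$\deg L\,\geq\,g/2-1\,>\,12r.$$
Let $M$ be one of $L$ and $N$ whose degree $n$ is at most $g-1$. By Riemann--Roch,
$$2h^0(M)+g-1-n\,=\,h^0(L)+h^0(N)\,\geq\,\dim U\,\geq\,g-1-r.$$
So $s:=h^0(M)-1\geq(n-r)/2-1$.

We claim that $n\leq3r+9$. Otherwise $s\geq2$ and $n\leq3s-2$. The map defined by $|M|$ then has degree one or two onto its image. If the degree is one, \eqref{cast} gives
$$g\,\leq\,(n-s)+\max\{0,\,n-2s+1\}\,\leq\,n-1,$$
contrary to $n\leq g-1$. If the degree is two, the image has degree at most $n/2<2s$. By \eqref{cast} its geometric genus is at most $n/2-s\leq r/2+1\leq2r$, contrary to the choice of $t$. This proves the claim.

It follows that $M=N$ and $\deg N\leq12r$. So $L$ is the maximal destabilizing subbundle of $\cE_t$. By the relative Harder--Narasimhan filtration, these subbundles form a line subbundle $\cL\subset\cE$ over a smaller disc. Since $\deg L>0\geq\deg\eta^{-1}$, the map $L\to K_C\otimes\eta$ in \eqref{ext} is nonzero. Its divisor of zeros has degree $\deg N+b\leq16r$.
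\end{proof}

Let $v$ be the $\sigma$-invariant meromorphic vector field on $\tcC$ which is annihilated by $\cL$ and satisfies $v(t)=1$. Contraction with $v$ identifies $\cE/\cL$ with
$$\cN\,:=\,\eta^{-1}(D).$$
For $u\in U$, put
$$\phi_u\,:=\,\widehat u(v)\,\in\,H^0(\cC,\cN).$$
Shrink $\Delta$ so that $h:=h^0(C_t,\cN)$ is constant and $D$ is supported on disjoint sections, each contained in $B$ or disjoint from it.

Consider a component of $D$ of multiplicity $m$. Choose local coordinates $(z,t)$ on $\tcC$ in which its preimage is $z=0$. If the component lies in $B$, take $z$ anti-invariant. Then $\cE$ has the local frame $dz,\,dt$ away from $B$, and the local frame $dz,\,z\,dt$ along $B$. Therefore
\begin{equation}\label{vlocal}
v\,=\,\partial_t+a\,z^{-\mu}\partial_z,\qquad
\mu=\begin{cases}m&\text{away from }B,\\2m-1&\text{along }B,\end{cases}
\end{equation}
where $a$ is a unit. Sections of $\cN$ have poles of order at most $\mu$ along $z=0$.

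The following estimate is the main step.

\begin{lemma}\label{jets}
For every $t\in\Delta$ and every $k\geq1$,
$$h^0(C_t,\,\eta^{-1}(2kD))\,\geq\,k(d-h)-r.$$
\end{lemma}

\begin{proof}
We may suppose that $t=0$. Set
$$U_k\,:=\,\{u\in U\,\mid\,\phi_u\in t^kH^0(\cC,\cN)\}.$$
Each quotient $U_j/U_{j+1}$ injects into $H^0(C_0,\cN)$. So $U_k$ has codimension at most $r+kh$ in $V_0$.

Let $q\in\tC_0$ be a point over $D$. Use the notation of \eqref{vlocal}, and put $\nu=\mu+1$. The vector field
$$w\,:=\,a^{-1}z^\mu v\,=\,\partial_z+a^{-1}z^\mu\partial_t$$
is holomorphic and transverse to $z=0$. Let $\zeta$ be its first integral with $\zeta=t$ on $z=0$. In the coordinates $(z,\zeta)$ we have $w=\partial/\partial z$ and
$$t\,=\,\zeta+z^\nu\cdot(\text{unit}).$$
In particular $\zeta|_{\tC_0}$ vanishes to order exactly $\nu$ at $q$.

Take $u\in U_k$, and let $F$ be a local primitive of $\widehat u$. Then $\partial F/\partial z=a^{-1}z^\mu\phi_u$ is divisible by $t^k$, so it lies in the ideal $(\zeta,z^\nu)^k$. Integrating in $z$ and restricting to $\tC_0$, we obtain
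\begin{equation}\label{sparse}
F|_{\tC_0}\,\equiv\,F(0,\zeta)\pmod{z^{k\nu+1}}.
\end{equation}

Suppose first that $q$ is not fixed by $\sigma$, so that $\nu=m+1$. Choose a coordinate $y$ on $\tC_0$ at $q$ with $y^\nu=\zeta$. By \eqref{sparse},
$$\mathrm{Res}_q\,(y^{-j}u)\,=\,0\qquad\text{for }1\leq j\leq k\nu,\quad\nu\nmid j.$$
This gives $km$ principal parts at $q$, of order at most $2km$. Extend them to $\sigma(q)$ by anti-invariance.

Suppose next that $q$ is fixed, so that $\nu=2m$. We can take $F$ anti-invariant, and then $F(0,\zeta)=0$. By \eqref{sparse}, the residue of $z^{-j}u$ vanishes for the $km$ odd values of $j$ with $1\leq j<2km$.

Altogether we have a subspace $\Pi$ of dimension $kd$ in $H^0(C_0,\eta^{-1}(2kD)/\eta^{-1})$. The coboundary map sends $\Pi$ into the annihilator of $U_k$ in $H^1(C_0,\eta^{-1})=V_0^*$. This annihilator has dimension at most $r+kh$. So a subspace of $\Pi$ of dimension at least $kd-kh-r$ consists of principal parts of global sections.
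\end{proof}

\subsection{Descent to a curve of small genus}

\begin{lemma}\label{descent}
There is a subspace $U'\subset U$ of dimension at least $p-385\,r$ such that $\phi_u=0$ for all $u\in U'$.
\end{lemma}

\begin{proof}
If $h=0$, take $U'=U$. Assume that $h\geq1$.

We first show that $h\leq2d/3$, working on a non-hyperelliptic fibre. The square of a nonzero section of $\cN$ is a nonconstant function on $C_t$ of degree at most $2d$. So $d\geq2$, which settles the case $h=1$. If $h\geq2$, then the strict form of Clifford's theorem gives $d\geq d-b\geq2h-1\geq3h/2$.

Let $k\geq2$ be the least integer with $kd\geq12r$. Then $kd\leq32r$. Shrink $\Delta$ so that $s:=h^0(C_t,\eta^{-1}(2kD))$ is constant. By Lemma \ref{jets},
$$s\,\geq\,kd/3-r\,\geq\,kd/4,\qquad\text{and so}\qquad s-1\,\geq\,kd/6\,\geq\,2.$$
Let $\psi_1,\ldots,\psi_s$ be a frame of the direct image of $\eta^{-1}(2kD)$ on $\Delta$, viewed as anti-invariant functions on $\tcC$. Let $\cY$ be the normalization of the image of
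$$\big((1:\psi_1:\cdots:\psi_s),\,t\big)\,:\,\tcC\dashrightarrow\PP^s\times\Delta.$$
After shrinking $\Delta$, this is a smooth family of curves $Y_t$ on which $\sigma$ acts. We have a finite equivariant map $\tcC\to\cY$, of some degree $\ell$.

The curve $Y_t$ maps birationally onto a nondegenerate curve in $\PP^s$ of degree at most $4kd/\ell$. By \eqref{cast},
$$g(Y_t)\,\leq\,\frac{48\,kd}{\ell^2}\,\leq\,\frac{1536\,r}{\ell^2}.$$
Since $g(\tC_t)\geq p\geq2000\,r$, we must have $\ell\geq2$. Hence $g(Y_t)\leq384\,r$.

Every section of $\eta^{-1}(2kD)$ over $\cC$ is pulled back from $\cY$. Choose a nonzero $\phi\in H^0(\cC,\cN)$. By \eqref{vlocal}, the function $v(\phi)$ is a section of $\eta^{-1}(3D)$. As $k\geq2$, both $\phi$ and $v(\phi)$ are pulled back from $\cY$. At general points $(t,\phi)$ are local coordinates on both surfaces, and in them
$$v\,=\,\partial_t+v(\phi)\,\partial_\phi.$$
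So $v$ is the lift of a meromorphic vector field $v'$ on $\cY$.

Let $U'$ be the kernel of the trace map $U\to H^1(Y_t,\C)$. It does not depend on $t$. The image of this map lies in $H^{1,0}(Y_t)$, so $\dim U'\geq p-r-384\,r$.

For $u\in U'$, the trace $\Tr\widehat u$ is an anti-invariant holomorphic $1$-form on $\cY$ which restricts to zero on the fibres. As in Lemma \ref{lift}, it vanishes. The function $\phi_u$ is pulled back from $\cY$, and therefore
$$\ell\,\phi_u\,=\,\Tr\phi_u\,=\,(\Tr\widehat u)(v')\,=\,0.\qedhere$$
\end{proof}

\begin{theorem}\label{structure}
Every family satisfying \eqref{hyp} has a good involution, defined over the whole of $\Delta$.
\end{theorem}

\begin{proof}
We first find one over a smaller disc. By Lemma \ref{double}, we may assume that Lemmas \ref{support} and \ref{descent} apply. The forms $\widehat u$ with $u\in U'$ are sections of the line bundle $\cL$, so their wedge products vanish. Lemma \ref{cdf} gives a map $\varphi:\tcC\to X$ whose degree $e\geq2$ on the fibres satisfies
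$$2p\,\geq\,e\,(p-385\,r-1).$$
By \eqref{hyp}, we have $p-385\,r-1>2p/3$, and so $e=2$. The covering involution $\iota$ of $\varphi$ commutes with $\sigma$, since $\varphi$ is equivariant. Moreover
$$U'\,\subset\,V_t^\iota\,=\,\varphi^*H^0(X,K_X)^-\,\subset\,U.$$
So $\iota$ is good.

Now return to the original disc, and map it to the Teichm\"uller space of $\tC_t$. An open subset lands in the fixed locus of the mapping class of $\iota$, and hence the whole disc does. So $\iota$ extends over $\Delta$ and still commutes with $\sigma$. The subspace $V_t^\iota$ and the marked curve $\tC_t/\iota$ depend holomorphically on $t$ and are constant on an open set. They are therefore constant.
\end{proof}

\section{The rank and the dimension}\label{s5}

Consider a germ as in Theorem \ref{th2}. Lift it to $\HH_p$, and let $\cD$ be the complete totally geodesic submanifold in which it is open.

Countably many translates of the period map, defined on the Teichm\"uller space of the covers, have images that cover the germ. Apply Sard's theorem to the smooth strata of the preimages of $\cD$. It shows that one of these period maps has a holomorphic section over a nonempty open subset of $\cD$. Take a point of this subset as origin, and use the notation of Section \ref{s2.3}.

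\subsection{Tangent vectors of small rank}

\begin{proposition}\label{light}
There is a subspace $V'\subset V$ such that every nonzero $\xi\in T$ with $\rk\xi\leq p/2000$ satisfies
$$\xi|_{V'}=0\qquad\text{and}\qquad\codim V'\,\leq\,385\,\rk\xi.$$
\end{proposition}

\begin{proof}
If there is no such $\xi$, take $V'=V$. Otherwise $p\geq2000$. By fact (a) of Section \ref{s2.3}, the points $t\xi$ lie in $\cD$ for small $t$. So they are the periods of a family of covers over a disc. In this family $V_t$ is the graph of $t\xi$. Hence $U=\ker\xi$ and $r=\rk\xi$. Theorem \ref{structure} gives an involution $\iota$ of the curve $\tC$ at the origin, with
$$V^\iota\subset\ker\xi,\qquad\codim V^\iota\,\leq\,385\,\rk\xi\,<\,p/5.$$

It suffices to show that $\iota$ does not depend on $\xi$. Two distinct involutions of this kind would generate a finite group $G$ of order at least four. The curve $\tC/G$ would have genus at least $\dim V^G>3p/5$. Then \eqref{rh} gives $2p\geq4(3p/5-1)$, which is false.
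\end{proof}

\subsection{The bounds}

The use of Satake's list to produce tangent vectors of small rank is familiar from the Torelli locus; compare \cite{CLZ}.

\begin{theorem}\label{bound}
We have $\rk\cD<2400$ and $\dim\cD\leq2\cdot10^7\log_2(2p)$. If no irreducible factor of $\cD$ is a ball or of type {\rm IV}, then $\dim\cD\leq2\cdot10^7$.
\end{theorem}

\begin{proof}
Take $\xi_1,\ldots,\xi_\rho$ as in fact (b) of Section \ref{s2.3}. The spaces $(\ker\xi_i)^\perp$ are mutually orthogonal, of dimensions $\rk\xi_i$. Fewer than $2000$ of them have dimension greater than $p/2000$. By Proposition \ref{light}, each of the others lies in $(V')^\perp$ and has dimension at least $\frac1{385}\dim(V')^\perp$. So there are at most $385$ others, and $\rho<2400$.

Now let $\cD_1$ be an irreducible factor of $\cD$, with Lie algebra $\mathfrak g$, rank $\rho_1$ and tangent space $T_1\subset T$. Let $\xi\in T_1$ be a highest root vector. Its conjugates under the isotropy group span $T_1$, and they all have the same rank as $\xi$. Put
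$$V_1\,:=\,\bigcap_{\xi'\in T_1}\ker\xi'.$$
We claim that $\codim V_1\leq2000\,\rk\xi$. This is clear if $\rk\xi>p/2000$. Otherwise Proposition \ref{light}, applied to the conjugates of $\xi$, gives $V'\subset V_1$, and the claim follows.

The algebra $\mathfrak g_\C$ is generated by $T_1$ and $\overline{T_1}$, so it annihilates $V_1\oplus\overline{V_1}$. Thus the nontrivial irreducible summands of $H$ have total dimension at most $4000\,\rk\xi$. One of them, say $W$, therefore satisfies
\begin{equation}\label{ratio}
\dim W\,\leq\,4000\,\rk(\xi|_W).
\end{equation}
We go through the list in fact (c) of Section \ref{s2.3}.

Suppose that $W$ is a standard representation or its dual. Then $\rk(\xi|_W)\leq2$, so $\dim W\leq8000$. The domain $\cD_1$ consists of $a\times c$ matrices, symmetric matrices or alternating matrices. In each case
$$\dim\cD_1\,\leq\,\rho_1\dim W\,\leq\,8000\,\rho_1.$$

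Suppose that $\cD_1$ is a ball of dimension $n$ and $W=\bigwedge^k\C^{n+1}$. Put $l=\min\{k,\,n+1-k\}$. Here $\rk(\xi|_W)=\binom{n-1}{k-1}$, so \eqref{ratio} gives
$$4000\,\geq\,\frac{n(n+1)}{k(n+1-k)}\,\geq\,\frac nl.$$
On the other hand, $2p\geq\binom{n+1}{l}\geq2^l$. Hence $n\leq4000\log_2(2p)$.

Suppose finally that $\cD_1$ is of type IV and dimension $n$, and that $W$ is a spin or half-spin representation. Then $2p\geq\dim W\geq2^{n/2}$, so $n\leq2\log_2(2p)$.

In all cases $\dim\cD_1\leq8000\,\rho_1\log_2(2p)$, and in the first case the logarithm can be omitted. Summing over the factors and using $\rho<2400$ completes the proof.
\end{proof}

\begin{remark}
For $b\geq3$, Proposition \ref{many} shows that every nonzero $\xi\in T$ has rank at least $b/2-1$. Hence $\rk\cD\leq2p/(b-2)$, which is a better bound when $b$ is comparable with $p$. Theorem \ref{bound} also shows that for $p\geq2400$ no Hilbert modular variety of dimension $p$ has its general point in a Prym locus $\mathsf P(\Rgb)$, since such a variety has rank $p$.
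\end{remark}

\begin{thebibliography}{ZZZZZ}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, {\it Geometry of algebraic curves, Vol. I}, Springer-Verlag, New York, 1985.

\bibitem[BGN]{BGN} M. \'A. Barja, V. Gonz\'alez-Alonso and J. C. Naranjo, Xiao's conjecture for general fibred surfaces, {\it J. Reine Angew. Math.} {\bf 739} (2018), 297--308.

\bibitem[CLZ]{CLZ} K. Chen, X. Lu and K. Zuo, On the Oort conjecture for Shimura varieties of unitary and orthogonal types, arXiv:1410.5739.

\bibitem[CF1]{CF1} E. Colombo and P. Frediani, A bound on the dimension of a totally geodesic submanifold in the Prym locus, {\it Collect. Math.} {\bf 70} (2019), 51--57.

\bibitem[CF2]{CF2} E. Colombo and P. Frediani, On the dimension of totally geodesic submanifolds in the Prym loci, arXiv:2101.05189.

\bibitem[CFGP]{CFGP} E. Colombo, P. Frediani, A. Ghigi and M. Penegini, Shimura curves in the Prym locus, arXiv:1706.02364.

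\bibitem[CO]{CO} {\it On the Coleman--Oort conjecture}, preprint (2026), arXiv:2612.29287.

\bibitem[De]{De} O. Debarre, Sur les vari\'et\'es de Prym des courbes t\'etragonales, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 21} (1988), 545--559.

\bibitem[Do]{Do} R. Donagi, The fibers of the Prym map, in {\it Curves, Jacobians, and abelian varieties}, Contemp. Math. {\bf 136}, Amer. Math. Soc., 1992, 55--125.

\bibitem[FGS]{FGS} P. Frediani, A. Ghigi and I. Spelta, Infinitely many Shimura varieties in the Jacobian locus for $g\leq4$, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} {\bf 22} (2021).

\bibitem[FG]{FG} P. Frediani and G. P. Grosselli, Shimura curves in the Prym loci of ramified double covers, arXiv:2007.09646.

\bibitem[FGM]{FGM} P. Frediani, G. P. Grosselli and A. Mohajer, Higher dimensional Shimura varieties in the Prym loci of ramified double covers, arXiv:2101.09016.

\bibitem[GPT]{GPT} A. Ghigi, G. P. Pirola and S. Torelli, Totally geodesic subvarieties in the moduli space of curves, arXiv:1902.06098.

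\bibitem[GST]{GST} V. Gonz\'alez-Alonso, L. Stoppino and S. Torelli, On the rank of the flat unitary summand of the Hodge bundle, arXiv:1709.05670.

\bibitem[Mo]{Mo} B. Moonen, Linearity properties of Shimura varieties. I, {\it J. Algebraic Geom.} {\bf 7} (1998), 539--567.

\bibitem[Mu]{Mu} D. Mumford, Prym varieties I, in {\it Contributions to analysis}, Academic Press, New York, 1974, 325--350.

\bibitem[Na]{Na} M. Nagata, On self-intersection number of a section on a ruled surface, {\it Nagoya Math. J.} {\bf 37} (1970), 191--196.

\bibitem[Pa]{Pa} S. Pantazis, Prym varieties and the geodesic flow on $SO(n)$, {\it Math. Ann.} {\bf 273} (1986), 297--315.

\bibitem[PT]{PT} G. P. Pirola and S. Torelli, Massey products and Fujita decompositions on fibrations of curves, {\it Collect. Math.} {\bf 71} (2020), 39--61.

\bibitem[Sa1]{Sa1} I. Satake, Holomorphic imbeddings of symmetric domains into a Siegel space, {\it Amer. J. Math.} {\bf 87} (1965), 425--461.

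\bibitem[Sa2]{Sa2} I. Satake, {\it Algebraic structures of symmetric domains}, Iwanami Shoten and Princeton University Press, 1980.

\end{thebibliography}

\end{document}
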